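\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ba}{{\mathbf a}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rex}{rex}
\DeclareMathOperator{\wt}{wt}

\title{A Kruskal--Katona theorem for the rank of inclusion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $s$--th inclusion matrix of a family of $k$--sets records which $s$--sets lie in which members of the family. Frankl and Tokushige asked for its minimum rank $\mu_{k,s}(m)$ over all families with $m$ members. Keevash proved a lower bound of Lov\'asz type, and Grosu, Person and Szab\'o found exact values for families which are nearly complete.

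We prove that $\mu_{k,s}\big(\binom nk+u\big)=\binom ns+\mu_{k-1,s-1}(u)$ for all $n\ge n_0(k,s)$ and all $0\le u\le\binom n{k-1}$. For each $k$ and $s$ this solves the problem of Frankl and Tokushige up to finitely many initial values. The minimum rank equals the Kruskal--Katona bound as soon as the first $s$ terms of the binomial decomposition of $m$ are at least $c(s)k$, and hence for almost every $m$. We also find, for all values of the parameters, the least number of rows whose deletion lowers the rank of the complete inclusion matrix. This gives the exact form of the Schwartz--Zippel lemma on a slice of the Boolean cube.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k>s\ge0$ and let $S$ be a family of $k$--subsets of a finite set $V$. The \emph{$s$--th inclusion matrix} of $S$ has a row for each $X\in S$ and a column for each $I\in\binom Vs$, with entry $1$ if $I\subset X$ and $0$ otherwise. We write $\rk_s(S)$ for its rank over the reals, and
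\[
\mu_{k,s}(m)=\min\{\rk_s(S): S \text{ is a family of $m$ sets of size $k$}\}.
\]
In particular $\mu_{k,0}(m)=\min\{m,1\}$. Frankl and Tokushige \cite{FT} posed the problem of determining $\mu_{k,s}(m)$.

The nonzero columns of the matrix are the $s$--sets in the shadow of $S$, and their minimum number is known. For a sequence $\ba=(a_0,\dots,a_t)$ of length $\ell(\ba)=t+1$ put
\[
\binom{\ba}{k}=\binom{a_0}{k}+\binom{a_1}{k-1}+\dots+\binom{a_t}{k-t},
\]
where coefficients with a negative lower entry are zero. Every $m\ge1$ equals $\binom{\ba}{k}$ for exactly one sequence with $a_0>\dots>a_t\ge k-t\ge1$, its \emph{$k$--binomial decomposition}. By the Kruskal--Katona theorem \cite{Kat,Kru}, the shadow of a family of $m$ sets of size $k$ contains at least $\binom{\ba}{s}$ sets of size $s$, with equality for an initial segment of the colex order. Therefore
\begin{equation}\label{eq:upper}
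\mu_{k,s}(m)\le\binom{\ba}{s}.
\end{equation}
The inequality can be strict, since the $4$--cycle has $\rk_1=3$. The best general lower bound is the following analogue of the Lov\'asz form of the Kruskal--Katona theorem.

\begin{theorem}[Keevash \cite{Kee}]\label{thm:keevash}
Let $k>s\ge1$. If $m=\binom xk$, with $x$ real and sufficiently large in terms of $k$ and $s$, then $\mu_{k,s}(m)\ge\binom xs$. Equality holds only if $x$ is an integer.
\end{theorem}

The case $s=1$ was completely solved by Ahlswede, Aydinian and Khachatrian \cite{AAK}: for $m\ge 1$, $\mu_{k,1}(m)$ is the least $d\ge1$ with $A(d,k)\ge m$, where
\begin{equation}\label{eq:aak}
A(d,k)=\begin{cases}2^{d-1},& d\le k,\\ 2^{2k-d}\binom{2d-2k}{d-k},& k<d<2k,\\ \binom dk,& d\ge 2k.\end{cases}
\end{equation}
For general $s$, Grosu, Person and Szab\'o \cite{GPS} studied the largest size $\rex(n,t,k,s)$ of a family $S\subset\binom{[n]}k$ with $\rk_s(S)\le\binom ns-t$. They showed that, for large $n$ and $t\le c_0(k,s)n$, it is attained only by initial segments of the colex order, and that these cease to be optimal for some $t\le n-k-1$. They also remarked that no linear algebraic analogue of the full Kruskal--Katona theorem was known. Our purpose is to provide one, in Theorems \ref{thm:main} and \ref{thm:kk} below.

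Compression is of no use here, as it may increase the rank: it turns the $4$--cycle into a triangle with a pendant edge. We follow instead the approach of Serra and Vena \cite{SV}, who derive the Kruskal--Katona theorem without transforming the family. They split it at an element of minimum degree, and show that every splitting which can arise in this way satisfies a purely numerical inequality between binomial decompositions. For ranks the last terms of a decomposition contribute an amount that we do not know, so we need a version of their inequality which tolerates unknown tails.

Fix $g\ge1$ and put $k_j=g+j$. Given a function $\varphi_{j-1}$ on the nonnegative integers, define $\varphi_{j-1}^+$ on the positive integers by
\begin{equation}\label{eq:plus}
\varphi_{j-1}^+\left(\binom n{k_j}+u\right)=\binom nj+\varphi_{j-1}(u),\qquad n\ge k_j,\quad 0\le u<\binom n{k_j-1}.
\end{equation}
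A \emph{tower} of height $h$ consists of nondecreasing functions $\varphi_0,\dots,\varphi_h$ on the nonnegative integers, with $\varphi_j(0)=0$ and $\varphi_0(m)=\min\{m,1\}$, together with integers $K_0=g+1$ and $K_j>2K_{j-1}$, such that the following hold for all $j\le h$, $n\ge K_j$ and $N=\binom n{k_j}$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $\varphi_j(y)+\varphi_j(z)\ge\varphi_j(y+z)$ for all $y,z$;
\item\label{T2} $\varphi_j(y)=\binom nj$ whenever $N-\binom{n-j}{g}<y\le N$;
\item\label{T3} $\varphi_j(y)+\varphi_j(z)\ge\binom nj+\varphi_j(y+z-N)$ whenever $y,z\le N\le y+z$;
\item\label{T4} if $j\ge1$, then $\varphi_j(m)=\varphi_{j-1}^+(m)$ for all $m\ge\binom{K_j-1}{k_j}$.
\end{enumerate}
By \ref{T2}, for $n\ge K_{j-1}$ formula \eqref{eq:plus} remains valid when $u=\binom n{k_j-1}$. We use this without further mention. It shows that $\varphi^+_{j-1}$ is nondecreasing from $\binom{K_{j-1}}{k_j}$ on.

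\begin{lemma}\label{lem:key}
Let $s\ge1$, $k=g+s$, and let $\varphi_0,\dots,\varphi_{s-1}$ be a tower. If $n>2K_{s-1}$,
\[
\binom nk<m\le\binom{n+1}k\qquad\text{and}\qquad 0\le z\le\frac{km}{n+1},
\]
then
\[
\varphi_{s-1}^+(m)\le\varphi_{s-1}^+(m-z)+\varphi_{s-1}(z).
\]
\end{lemma}

The condition on $z$ is satisfied by the minimum degree of any family of $m$ sets of size $k$. From Lemma \ref{lem:key} we obtain our main result.

\begin{theorem}\label{thm:main}
For all $k>s\ge1$ there is $n_0=n_0(k,s)$ such that
\[
\mu_{k,s}\left(\binom nk+u\right)=\binom ns+\mu_{k-1,s-1}(u)\qquad\text{for all } n\ge n_0 \text{ and } 0\le u\le\binom n{k-1}.
\]
For fixed $s$ one can take $n_0$ polynomial in $k$.
\end{theorem}

The recursion can be iterated. Take $n_0$ valid for all the pairs $(k-i,s-i)$ with $0\le i<s$, let $\ba$ be the $k$--binomial decomposition of $m$, and let $j$ be the first index such that $j=s$, $j=\ell(\ba)$ or $a_j<n_0$. Then
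\begin{equation}\label{eq:iter}
\mu_{k,s}(m)=\sum_{i<j}\binom{a_i}{s-i}+\mu_{k-j,s-j}\Bigg(\sum_{i\ge j}\binom{a_i}{k-i}\Bigg).
\end{equation}
In the first two cases the last term is $0$ or $1$, according as its argument is zero or not. In the third case its argument is less than $\binom{n_0}{k-j}$. So finitely many values determine the whole function $\mu_{k,s}$, and the two sides of \eqref{eq:upper} differ by at most a constant depending on $k$. We do not compute these finitely many values in general. For $s=2$ and $n\ge n_0$ they are supplied by \eqref{eq:aak}, and we get the closed formula
\[
\mu_{k,2}\left(\binom nk+u\right)=\binom n2+\min\{d\ge1: A(d,k-1)\ge u\},\qquad 1\le u\le\binom n{k-1}.
\]

When no small term appears the threshold can be taken linear in $k$, which is the correct order of magnitude.

\begin{theorem}\label{thm:kk}
For every $s\ge1$ there is $c=c(s)$ with the following property. Let $k>s$ and let $\ba$ be the $k$--binomial decomposition of $m$. If $a_i\ge ck$ for all $i<\min\{s,\ell(\ba)\}$, then
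\[
\mu_{k,s}(m)=\binom{\ba}{s}.
\]
If in addition $\ell(\ba)\le s$, then $\mu_{k,s}(m+1)=\binom{\ba}{s}+1$.
\end{theorem}

An integer which fails the hypothesis is described by at most $s-1$ large terms and a bounded remainder. Hence, for fixed $k$, the theorem applies to all but $O(M^{(s-1)/k})$ of the integers $m\le M$. It also gives $\rex(n,t,k,s)=\binom{\ba}{k}$ whenever all terms of the $s$--binomial decomposition $\ba$ of $\binom ns-t$ are at least $ck$. This covers every $t\le n-s+1-ck$, and all but $O(n^{s-1})$ of the $\binom ns$ possible values of $t$.

The induction starts from families which are almost complete, and for these we have an answer with no threshold. Keevash asked whether $\binom{[n]}k$ keeps its rank after the removal of fewer than $\binom{n-s}{k-s}$ sets. This was confirmed for large $n$ in \cite{GPS}, where it is noted that $n\ge 2^{5k}$ suffices. The case $s=1$ goes back to Odlyzko \cite{Odl}, and Plaza and Xiang \cite{PX} studied the resilience of the rank in positive characteristic. Equivalently, one asks at how few points of the slice $\binom{[n]}k\subset\{0,1\}^n$ a polynomial of degree $s$ can be nonzero. Amireddy, Behera, Srinivasan and Sudan \cite{ABSS} proved by spectral methods that, for $n\ge2k$, the proportion of such points is zero or at least $(k/n)^s(1-k^{-\epsilon})$, provided that $s\le k^{\epsilon}$, where $\epsilon>0$ is an absolute constant.

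\begin{theorem}\label{thm:res}
Let $k>s\ge0$ and $n\ge2k$. Over any field, a polynomial of degree at most $s$ which does not vanish on all of $\binom{[n]}k$ is nonzero on at least
\[
D(n,k,s)=\begin{cases}\binom{n-s}{k-s},& n>2k,\\[2pt] 2\binom{2k-s-1}{k},& n=2k,\end{cases}
\]
of its points, and this bound is attained. In particular, $D(n,k,s)$ is the least number of sets whose removal from $\binom{[n]}k$ leaves a family $S$ with $\rk_s(S)<\binom ns$.
\end{theorem}

Taking complements covers $n<2k$, and for $s\ge\min\{k,n-k\}$ every function on the slice has degree at most $s$. Thus no case is left open.

Section \ref{sec:del} describes what happens to the rank when elements of minimum degree are deleted. In Section \ref{sec:min} we deduce Theorems \ref{thm:main} and \ref{thm:kk} and show that their thresholds cannot be dropped. The numerical statements used there, Lemma \ref{lem:key} among them, are proved in Section \ref{sec:key}. Section \ref{sec:res} gives the proof of Theorem \ref{thm:res}, which does not rely on the other results. Some open questions are collected in Section \ref{sec:final}.

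\section{Deleting elements of minimum degree}\label{sec:del}

The rank of a family does not depend on the ground set, since unused elements only add zero columns. The function $\mu_{k,s}$ is nondecreasing. It is also subadditive, because two families can be placed on disjoint sets. For an element $i$ we write
\[
S-i=\{X\in S:i\notin X\},\qquad S/i=\{X\setminus\{i\}: i\in X\in S\},
\]
and call $|S/i|$ the degree of $i$. The next lemma is taken from \cite{Kee}.

\begin{lemma}\label{lem:split}
Let $k>s\ge1$.
\begin{enumerate}[label=(\roman*)]
\item $\rk_s(S)\ge\rk_s(S-i)+\rk_{s-1}(S/i)$ for every family $S$ of $k$--sets and every element $i$.
\item If $L\subset\binom{[n]}{k-1}$ and $S=\binom{[n]}k\cup\{X\cup\{n+1\}:X\in L\}$, then $\rk_s(S)\le\binom ns+\rk_{s-1}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the rows and the columns according to whether they contain $i$. The matrix becomes block triangular, and its diagonal blocks are the two matrices on the right of (i). In (ii), there are $\binom ns$ columns avoiding $n+1$, and the others span a space of dimension $\rk_{s-1}(L)$.
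\end{proof}

We view $k$--sets as $0/1$ vectors with coordinates $\xi_i$, and put $\xi_I=\prod_{i\in I}\xi_i$. The columns of the inclusion matrix are the functions $\xi_J$ on $S$ with $|J|=s$. If $|I|\le s$, then on $k$--sets
\[
\sum_{J\supset I,\ |J|=s}\xi_J=\binom{k-|I|}{s-|I|}\xi_I .
\]
Hence $\rk_s(S)$ is the dimension of the space of real functions on $S$ given by polynomials of degree at most $s$. This leads to a rough lower bound through the usual argument with standard monomials, see for instance \cite{HR,NW}.

\begin{lemma}\label{lem:rough}
Let $k>s\ge0$. If $m=\binom xk$ with $x\ge3k+3$ real, then $\mu_{k,s}(m)\ge\binom{x-3}s$.
\end{lemma}

\begin{proof}
We may assume $s\ge1$. Let $|S|=m$. Order the subsets of the ground set by size and, within each size, by the colex order. Call $I$ \emph{standard} if, as a function on $S$, $\xi_I$ is not a linear combination of the $\xi_J$ with $J<I$. There are $m$ standard sets, none has size larger than $k$, and exactly $\rk_s(S)$ have size at most $s$. If $J<I$ and $i\notin I$ then $J\cup\{i\}<I\cup\{i\}$. Multiplying a relation by $\xi_i$ therefore shows that supersets of nonstandard sets are nonstandard.

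Let $q=\lceil x\rceil-3\ge3k$ and suppose that $\rk_s(S)\le\binom qs$. By the Kruskal--Katona theorem there are at most $\binom qj$ standard sets of each size $j>s$. With $r=k/(q-k+1)\le1/2$ we obtain
\[
m\le\sum_{j=s}^k\binom qj\le\frac1{1-r}\binom qk\le(1+2r)\binom qk\le\binom{q+2}k<\binom xk,
\]
which is false. So $\rk_s(S)>\binom qs\ge\binom{x-3}s$.
\end{proof}

Let $S$ be a family of $k$--subsets of a set with $\nu$ elements. A \emph{deletion sequence} of $S$ is a sequence $S=S_\nu,S_{\nu-1},\dots,S_k$, where $S_j$ has a ground set of $j$ elements and $S_{j-1}=S_j-i$ for an element $i$ of that ground set with minimum degree, possibly zero. Put $z_j=|S_j|-|S_{j-1}|$. By averaging and Lemma \ref{lem:split}(i),
\begin{equation}\label{eq:step}
z_j\le\frac kj|S_j|\qquad\text{and}\qquad\rk_s(S_j)\ge\rk_s(S_{j-1})+\mu_{k-1,s-1}(z_j).
\end{equation}
The first inequality says that the \emph{density} $|S_j|/\binom jk$ does not decrease along the sequence. We now show that, if the rank of $S$ is small, the density soon becomes close to one.

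\begin{lemma}\label{lem:dense}
Let $k>s\ge1$, $0<\delta\le1$, and let $n\ge200s^2k/\delta$ be an integer. If $|S|\ge\binom nk$ and $\rk_s(S)\le\binom{n+1}s$, then every deletion sequence of $S$ has a term $S_j$ with $j\ge n/2$ and density larger than $1-\delta$.
\end{lemma}

\begin{proof}
Suppose not. Put $\varepsilon=\delta/(2k)\le1/4$, so that $n\ge100s^2/\varepsilon$. For nonempty $S_j$ write $|S_j|=\binom{x_j}k$ with $x_j$ real and $k\le x_j\le j$. Fix $j$ with $x=x_j\ge n/2$. Then
\[
1-\delta\ge\prod_{i=0}^{k-1}\left(1-\frac{j-x}{j-i}\right)\ge1-2k\left(1-\frac xj\right),
\]
so $x/j\le1-\varepsilon$. Put $Z=\binom{x-1}{k-1}=\binom xk-\binom{x-1}k$. By \eqref{eq:step} we have $z_j\le(x/j)Z\le(1-\varepsilon)Z$. Thus $x_{j-1}\ge x-1$, and the convexity of $t\mapsto\binom tk$ on $[x-1,x]$ gives
\begin{equation}\label{eq:conv}
x_j-x_{j-1}\le z_j/Z.
\end{equation}

\begin{claim}\label{cl:link}
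For every integer $0\le z\le(1-\varepsilon)Z$ we have $\displaystyle\mu_{k-1,s-1}(z)\ge\Big(1+\frac{\varepsilon}{2s}\Big)\frac zZ\binom x{s-1}$.
\end{claim}

\begin{proof}
Let $z\ge1$. By subadditivity it is enough to prove the claim for the largest multiple of $z$ not exceeding $(1-\varepsilon)Z$, so we may assume $z\ge3Z/8$. Write $z=\binom y{k-1}$ with $k-1\le y<x-1$. The ratios $(y-i)/(x-1-i)$, $0\le i\le k-2$, lie in $(0,1)$, decrease with $i$, and have product $z/Z$. The first one is at least $3/8$, whence $y\ge x/3\ge n/6\ge3k$. The product of the first $s-1$ of them is
\[
\binom y{s-1}\Big/\binom{x-1}{s-1}\ge\Big(\frac zZ\Big)^{\frac{s-1}{k-1}}\ge\Big(\frac zZ\Big)^{1-\frac1s}\ge\Big(1+\frac\varepsilon s\Big)\frac zZ .
\]
Moreover $\binom{y-3}{s-1}\ge(1-6s/y)\binom y{s-1}$ and $\binom{x-1}{s-1}\ge(1-s/x)\binom x{s-1}$, where $6s/y+s/x\le38s/n\le0.38\,\varepsilon/s$. By Lemma \ref{lem:rough},
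\[
\mu_{k-1,s-1}(z)\ge\binom{y-3}{s-1}\ge\Big(1-0.38\frac\varepsilon s\Big)\Big(1+\frac\varepsilon s\Big)\frac zZ\binom x{s-1}.
\]
The claim follows because $\varepsilon/s\le1/4$.
\end{proof}

For $t\ge s$ the derivative of $\binom ts$ is at most $\binom t{s-1}$. So \eqref{eq:step}, \eqref{eq:conv} and Claim \ref{cl:link} yield
\[
\rk_s(S_j)-\rk_s(S_{j-1})\ge\Big(1+\frac\varepsilon{2s}\Big)\left(\binom{x_j}s-\binom{x_{j-1}}s\right)\qquad\text{whenever }x_j\ge n/2.
\]
Let $e$ be the largest index with $x_e<n/2$. Then $x_e\ge n/2-1\ge 3k+3$, and Lemma \ref{lem:rough} gives $\rk_s(S_e)\ge\binom{x_e}s-3\binom n{s-1}$. We sum over $j>e$ and use $x_\nu\ge n$ and $\binom{x_e}s\le\frac12\binom ns$ to get
\[
\rk_s(S)\ge\binom ns+\frac\varepsilon{4s}\binom ns-3\binom n{s-1}\ge\binom ns+\Big(\frac{\varepsilon n}{8s^2}-3\Big)\binom n{s-1}>\binom{n+1}s .
\]
This contradicts the hypothesis.
\end{proof}

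\section{The minimum rank}\label{sec:min}

Here we prove Theorems \ref{thm:main} and \ref{thm:kk}, assuming Lemma \ref{lem:key}, Theorem \ref{thm:res} and Lemma \ref{lem:ext} below. We build a tower of lower bounds one level at a time. Deletion of elements is combined with a resilience statement also in \cite{Kee,GPS}. The role of Lemma \ref{lem:key} is to ensure that no deletion causes a loss, whatever the cardinality of the family.

\begin{proposition}\label{prop:lower}
Let $s\ge1$, $k=g+s$, and let $\varphi_0,\dots,\varphi_{s-1}$ be a tower with $\varphi_{s-1}\le\mu_{k-1,s-1}$. Put $p=2K_{s-1}+2$ and let $T$ be an integer with
\begin{equation}\label{eq:T}
T\ge200s^2k\binom ps\Big/\binom ks .
\end{equation}
Then $\mu_{k,s}(m)\ge\varphi_{s-1}^+(m)$ for all $m\ge\binom Tk$.
\end{proposition}

\begin{proof}
Write $F=\varphi^+_{s-1}$. Since $K_{s-1}\ge k$ we have $p>2k$, and \eqref{eq:T} gives $T\ge200p$. Let $S$ be a family with $\binom nk\le|S|<\binom{n+1}k$ and $n\ge T$. As $F(|S|)\le\binom{n+1}s$, we may assume that $\rk_s(S)\le\binom{n+1}s$.

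Take a deletion sequence of $S$ and apply Lemma \ref{lem:dense} with $\delta=\binom ks/\binom ps$. Some $S_j$ with $j\ge n/2\ge p$ has density larger than $1-\delta$, and therefore so does $S_p$. Thus $S_p$ misses fewer than $\delta\binom pk=\binom{p-s}{k-s}$ sets. In particular $|S_p|>\binom{p-1}k$, and by Theorem \ref{thm:res}
\[
\rk_s(S_p)=\binom ps\ge F(|S_p|).
\]
Let $j>p$ and define $n'$ by $\binom{n'}k<|S_j|\le\binom{n'+1}k$. Then $n'\ge p-1>2K_{s-1}$ and $n'+1\le j$, so $z_j\le k|S_j|/(n'+1)$. By \eqref{eq:step} and Lemma \ref{lem:key},
\[
\rk_s(S_j)-\rk_s(S_{j-1})\ge\varphi_{s-1}(z_j)\ge F(|S_j|)-F(|S_{j-1}|).
\]
Summing over $j>p$ gives $\rk_s(S)\ge F(|S|)$.
\end{proof}

Below the threshold we use the unknown function $\mu_{k,s}$ itself. The next lemma, proved in Section \ref{sec:ext}, says that this preserves the properties of a tower.

\begin{lemma}\label{lem:ext}
In the setting of Proposition \ref{prop:lower}, let $K_s>T$ satisfy $\binom{K_s-s}g>\binom Tk$, and put
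\[
\varphi_s(m)=\begin{cases}\mu_{k,s}(m),& m<\binom Tk,\\ \varphi_{s-1}^+(m),& m\ge\binom Tk.\end{cases}
\]
Then $\varphi_0,\dots,\varphi_s$ is a tower and $\varphi_s\le\mu_{k,s}$.
\end{lemma}

Fix $k>s\ge1$ and $g=k-s$. Starting from the tower of height $0$, whose properties are immediate, we apply Lemma \ref{lem:ext} with thresholds $T_1<\dots<T_s$. We obtain functions $\varphi_j\le\mu_{k_j,j}$ with $\varphi_j(1)=1$ and
\begin{equation}\label{eq:rec}
\varphi_j\left(\binom n{k_j}+u\right)=\binom nj+\varphi_{j-1}(u)\qquad\text{for }1\le j\le s,\quad n\ge T_j,\quad 0\le u\le\binom n{k_j-1}.
\end{equation}
For $q\ge k_j$ we have $\binom qj/\binom{k_j}j\le(q/(g+1))^j$. So we may choose any integers
\begin{equation}\label{eq:choice}
T_j\ge200j^2k_j\left\lceil\frac{2K_{j-1}+2}{g+1}\right\rceil^j\qquad\text{and then}\qquad K_j=2T_j\left\lceil\frac{T_j}{g+1}\right\rceil^j .
\end{equation}
Indeed, \eqref{eq:T} holds, and
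\[
\binom{K_j-j}g\ge\frac{K_j}{T_j}\binom{T_j-j}g>\binom{T_j-j}g\binom{T_j}j\Big/\binom{k_j}j=\binom{T_j}{k_j}.
\]

\begin{proof}[Proof of Theorem \ref{thm:kk}]
Take equality in \eqref{eq:choice}. Since $K_0=g+1$ and $k_j\le j(g+1)$ for $j\ge1$, the ratios $T_j/(g+1)$ and $K_j/(g+1)$ are bounded in terms of $j$ alone. Hence $T_s\le ck$ for some $c=c(s)$.

Suppose first that $\ell=\ell(\ba)\le s$, and let $e\in\{0,1\}$. For each $i<\ell$ we have $e+\sum_{h>i}\binom{a_h}{k-h}\le\binom{a_i}{k-i-1}$. So \eqref{eq:rec} can be applied $\ell$ times, and
\[
\mu_{k,s}(m+e)\ge\varphi_s(m+e)=\binom{\ba}s+\varphi_{s-\ell}(e)=\binom{\ba}s+e.
\]
Equality holds by \eqref{eq:upper}, because one more row adds at most one to the rank.

If $\ell(\ba)>s$, let $\ba'$ consist of the first $s$ terms of $\ba$. Then $m\ge\binom{\ba'}k+1$, so the first case gives $\mu_{k,s}(m)\ge\binom{\ba'}s+1=\binom{\ba}s$. Again \eqref{eq:upper} gives equality.
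\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $B_0=g$ and $B_j=k_j\binom{T_j}j$ for $j\ge1$, where $T_j$ is now the least integer satisfying \eqref{eq:choice} and $T_j\ge B_{j-1}$. For fixed $s$ all these numbers are bounded by a polynomial in $k$. We show by induction on $j$ that, whenever $n\ge B_j$ and $m\le\binom n{k_j}$, some family $S\subset\binom{[n]}{k_j}$ has $|S|=m$ and $\rk_j(S)\le\varphi_j(m)$. This implies $\varphi_j=\mu_{k_j,j}$, and then \eqref{eq:rec} is the statement of the theorem with $n_0=T_s$.

For $j=0$ any family will do. Let $j\ge1$ and suppose first that $m\le\binom{T_j}{k_j}$. If $m=\binom{T_j}{k_j}$, take $S=\binom{[T_j]}{k_j}$. Otherwise take any $S$ with $|S|=m$ and $\rk_j(S)=\mu_{k_j,j}(m)=\varphi_j(m)\le\binom{T_j}j$, and choose members of $S$ whose rows form a basis of the row space. Every element covered by $S$ lies in a $j$--set with a nonzero column, and hence in one of the chosen members. So $S$ covers at most $B_j\le n$ elements, as required.

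If $m>\binom{T_j}{k_j}$, write $m=\binom a{k_j}+u$ with $T_j\le a<n$ and $1\le u\le\binom a{k_j-1}$. As $a\ge B_{j-1}$, there is $L\subset\binom{[a]}{k_j-1}$ with $|L|=u$ and $\rk_{j-1}(L)\le\varphi_{j-1}(u)$. Lemma \ref{lem:split}(ii) gives a family of $m$ subsets of $[a+1]$ with rank at most $\binom aj+\varphi_{j-1}(u)=\varphi_j(m)$.
\end{proof}

\subsection{Examples on the necessity of the thresholds}\label{sec:ex}

The first example, which for $s=1$ is one of the extremal families in \cite{AAK}, shows that $ck$ cannot be replaced by $2k-1$ in Theorem \ref{thm:kk}, for any $k>s\ge1$.

\begin{example}
Let $S$ consist of the sets $X\cup\{i\}$ with $X\in\binom{[2k-2]}{k-1}$ and $i\in\{2k-1,2k\}$. Then $|S|=2\binom{2k-2}{k-1}>\binom{2k-1}k$. On $S$ we have $\xi_{2k-1}=1-\xi_{2k}$. So every polynomial of degree at most $s$ agrees on $S$ with some $f+\xi_{2k}h$, where $f$ and $h$ are functions on $\binom{[2k-2]}{k-1}$ of degrees at most $s$ and $s-1$. Therefore
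\[
\mu_{k,s}\left(\binom{2k-1}k+1\right)\le\rk_s(S)\le\binom{2k-2}s+\binom{2k-2}{s-1}=\binom{2k-1}s .
\]
By Lemma \ref{lem:split}(ii), the failure persists when arbitrarily large terms are put in front of the sequence $(2k-1)$, each of them raising $k$ and $s$ by one. Hence a condition on $a_0$ alone would not be enough.
\end{example}

By \eqref{eq:aak}, for $s=1$ the recursion of Theorem \ref{thm:main} holds from $n=2k$ on. This is no longer so for $s=2$.

\begin{example}\label{ex:333}
Let $S$ be the family of the $27$ transversals of three disjoint $3$--sets. On $S$ the three variables of each part add up to $1$, and two of them have product $0$. After eliminating one variable from each part, $1+6+12$ monomials of degree at most $2$ remain. Since $27=\binom63+7$ and $\mu_{2,1}(7)=5$ by \eqref{eq:aak},
\[
\mu_{3,2}(27)\le19<20=\binom62+\mu_{2,1}(7).
\]
\end{example}

\section{The key inequality}\label{sec:key}

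Throughout this section $k=g+s$, $\psi=\varphi_{s-1}$ and $F=\varphi_{s-1}^+$.

\subsection{Proof of Lemma \ref{lem:key}}

We use induction on $s$. Write $m=\binom nk+u$ with $0<u\le\binom n{k-1}$, so that $F(m)=\binom ns+\psi(u)$. Note that $z\le\frac k{n+1}\binom{n+1}k=\binom n{k-1}$.

If $z\le u$, then $F(m-z)=\binom ns+\psi(u-z)$ and the inequality follows from \ref{T1}. So let $z>u$, and put
\[
N=\binom{n-1}{k-1},\qquad v=N+u-z<N .
\]
Then $m-z=\binom{n-1}k+v$. It is enough to show that $v>0$ and
\begin{equation}\label{eq:goal}
\psi(v)+\psi(z)\ge\binom{n-1}{s-1}+\psi(u),
\end{equation}
since adding $\binom{n-1}s$ to both sides then gives the lemma.

\medskip\noindent\textbf{Case 1: $z\le N$.}
Here $v\ge u>0$ and $v,z\le N\le v+z=N+u$. As $n-1\ge K_{s-1}$, inequality \eqref{eq:goal} is \ref{T3} for $\psi$.

\medskip\noindent\textbf{Case 2: $z>N$.}
Put $w=z-N$, so that $0<w\le\binom{n-1}{k-2}$ and $u=v+w$. Since $k\binom nk=nN$, the hypothesis $(n+1)z\le km$ reads
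\begin{equation}\label{eq:deg}
N+(n+1)w\le k(v+w).
\end{equation}
We draw two conclusions from \eqref{eq:deg}. First, $kv\ge N$. Since $n-1\ge2K_{s-1}$ and $2^{k-1}\ge k$, this gives
\begin{equation}\label{eq:vlarge}
u>v\ge\frac1k\binom{2K_{s-1}}{k-1}\ge\binom{K_{s-1}}{k-1}>0 .
\end{equation}
Second, subtracting $v+w$ from both sides of \eqref{eq:deg} and using $v<N$, we get
\begin{equation}\label{eq:inherit}
nw<(k-1)u .
\end{equation}

If $s=1$, both sides of \eqref{eq:goal} equal $2$. Let $s\ge2$ and define $n'$ by $\binom{n'}{k-1}<u\le\binom{n'+1}{k-1}$. By \eqref{eq:vlarge} we have $n'\ge K_{s-1}>2K_{s-2}$. Also $n'+1\le n$, so \eqref{eq:inherit} gives $w\le(k-1)u/(n'+1)$. Thus $u$ and $w$ satisfy the hypotheses of the lemma one level down. By induction, \eqref{eq:vlarge} and \ref{T4},
\[
\psi(u)\le\psi(v)+\varphi_{s-2}(w).
\]
Finally, \ref{T4} gives $\psi(z)=\psi(N+w)=\binom{n-1}{s-1}+\varphi_{s-2}(w)$, and \eqref{eq:goal} follows. \qed

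\subsection{Proof of Lemma \ref{lem:ext}}\label{sec:ext}

Write $\varphi=\varphi_s$, $\mu=\mu_{k,s}$ and $M=\binom Tk$. Proposition \ref{prop:lower} gives $\varphi\le\mu$. Since $\mu(M)\le\binom Ts=F(M)$, we have $\varphi=\mu$ on $[0,M]$ and $\varphi=F$ on $[M,\infty)$. In particular $\varphi$ is nondecreasing. From $K_s>T\ge200p$ we get $K_s>2K_{s-1}$ and \ref{T4}.

\paragraph{Property \ref{T2}.}
Let $n\ge K_s$ and $\binom nk-\binom{n-s}g<y\le\binom nk$. Then $y=\binom{n-1}k+u$ with
\[
0\le\binom{n-1}{k-1}-\binom{n-s}g<u\le\binom{n-1}{k-1}.
\]
By \ref{T2} for $\psi$ we have $\psi(u)=\binom{n-1}{s-1}$. As $n-1\ge T$, it follows that $\varphi(y)=\binom ns$.

\paragraph{A transfer inequality.}
The other two properties are proved by moving mass from the smaller argument to the larger one. Let $y=\binom ak+u$ with $a\ge T$ and $0\le u<\binom a{k-1}$. Let $1\le w\le\binom a{k-1}$ and $t=\min\{w,\binom a{k-1}-u\}\ge1$. By \ref{T1} for $\psi$ if $t=w$, and by \ref{T2} and \ref{T3} for $\psi$ otherwise, $\psi(u)+\psi(w)\ge\psi(u+t)+\psi(w-t)$. Adding $\binom as$ we obtain
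\begin{equation}\label{eq:transfer}
\varphi(y)+\psi(w)\ge\varphi(y+t)+\psi(w-t)=\varphi(y+w).
\end{equation}
The last equality holds because either $t=w$ or $y+t=\binom{a+1}k$.

\paragraph{Property \ref{T1}.}
Let $y\ge z$. We use induction on $z$, the case $z=0$ being trivial. If $y\le M$, then
\[
\varphi(y+z)\le\mu(y+z)\le\mu(y)+\mu(z)=\varphi(y)+\varphi(z).
\]
So let $y>M$, written as above. We claim that there is $w$ with $1\le w\le\min\{z,\binom a{k-1}\}$ and
\begin{equation}\label{eq:peel}
\varphi(z)\ge\varphi(z-w)+\psi(w).
\end{equation}
If $z>M$, write $z=\binom bk+w$ with $T\le b\le a$ and $1\le w\le\binom b{k-1}$. Then \eqref{eq:peel} is an equality. If $z\le M$, take a family of $z$ sets with rank $\mu(z)$ and let $w$ be its least nonzero degree. Then $w\le\binom{T-1}{k-1}$: this is clear if the family covers at most $T$ elements, and otherwise $w\le kM/T=\binom{T-1}{k-1}$. Lemma \ref{lem:split}(i) gives $\mu(z)\ge\mu(z-w)+\mu_{k-1,s-1}(w)$, which implies \eqref{eq:peel}.

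By \eqref{eq:peel}, \eqref{eq:transfer} and induction,
\[
\varphi(y)+\varphi(z)\ge\varphi(y+w)+\varphi(z-w)\ge\varphi(y+z).
\]

\paragraph{Property \ref{T3}.}
Let $n\ge K_s$, $N=\binom nk$ and $z\le y\le N\le y+z$. We use induction on $N-y$. If $y=N$ or $z\le M$, then $y\ge N-M>N-\binom{n-s}g$. So $\varphi(y)=\binom ns$ by \ref{T2}, and the inequality holds because $z\ge y+z-N$.

Otherwise $M<z\le y<N$. Write $y=\binom ak+u$ and $z=\binom bk+w$ as above, with $T\le b\le a<n$. Adding $\binom bs$ to the inequality in \eqref{eq:transfer} gives
\[
\varphi(y)+\varphi(z)\ge\varphi(y+t)+\varphi(z-t).
\]
Since $y<y+t\le\binom{a+1}k\le N$, the induction hypothesis applies to the right--hand side. \qed

\section{Resilience of the complete family}\label{sec:res}

We now prove Theorem \ref{thm:res}. Fix a field, and let $P_s(n,k)$ be the space of functions on $\binom{[n]}k$ given by polynomials of degree at most $s$. The substitution $\xi_i\mapsto1-\xi_i$ identifies $P_s(n,k)$ with $P_s(n,n-k)$. The \emph{weight} $\wt(f)$ is the number of points at which $f$ is nonzero. Setting $\xi_n=0$ and $\xi_n=1$ in $f\in P_s(n,k)$ gives functions $f_0\in P_s(n-1,k)$ and $f_1\in P_s(n-1,k-1)$, with $\wt(f)=\wt(f_0)+\wt(f_1)$.

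The dimension formula in the next lemma is known, see Gottlieb \cite{Got} and Wilson \cite{Wil}. We include its short proof.

\begin{lemma}\label{lem:div}
If $0\le s\le\min\{k,n-k\}$, then $\dim P_s(n,k)=\binom ns$. If $1\le s<\min\{k,n-k\}$, $f\in P_s(n,k)$, and one of $f_0,f_1$ is zero, then the other one has degree at most $s-1$.
\end{lemma}

\begin{proof}
The dimension is the rank of an integer matrix. So it is not larger than over the reals, where the monomials of degree $s$ span the space. This gives the upper bound $\binom ns$. Equality is clear for $s=0$, and also for $s\in\{k,n-k\}$, when the space contains all functions.

In the remaining cases, $f\mapsto f_0$ maps $P_s(n,k)$ onto $P_s(n-1,k)$, and its kernel contains $\xi_nP_{s-1}(n-1,k-1)$. By induction on $n$, the dimension is at least $\binom{n-1}s+\binom{n-1}{s-1}=\binom ns$. Hence equality holds and the kernel is exactly $\xi_nP_{s-1}(n-1,k-1)$. This proves the second statement when $f_0=0$. The case $f_1=0$ follows by taking complements.
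\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
For $n>2k$ the monomial $\xi_1\cdots\xi_s$ has weight $\binom{n-s}{k-s}$. For $n=2k$ the polynomial
\[
\xi_1\cdots\xi_{s+1}+(-1)^s(1-\xi_1)\cdots(1-\xi_{s+1})
\]
has degree at most $s$ and weight $2\binom{2k-s-1}k$.

We prove the lower bound by induction on $n$. It is trivial for $s=0$. It is also trivial for $s=k$ and $n>2k$, with $D(n,k,k)=1$, and we allow this case in the induction. Let $1\le s<k$ and $0\ne f\in P_s(n,k)$.

\medskip\noindent\textbf{Case 1: $n=2k$.}
After complementing $f_0$, both restrictions belong to $P_s(2k-1,k-1)$. If both are nonzero, then $\wt(f)\ge2\binom{2k-1-s}{k-1-s}=D(2k,k,s)$. Otherwise Lemma \ref{lem:div} gives
\[
\wt(f)\ge D(2k-1,k-1,s-1)=\binom{2k-s}k=\frac{2k-s}{k-s}\binom{2k-s-1}k\ge D(2k,k,s).
\]

\medskip\noindent\textbf{Case 2: $n\ge2k+2$.}
If both restrictions are nonzero, then
\[
\wt(f)\ge\binom{n-1-s}{k-s}+\binom{n-1-s}{k-1-s}=\binom{n-s}{k-s}.
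\]
Otherwise we use Lemma \ref{lem:div}. If $f_0=0$, then $\wt(f)\ge D(n-1,k-1,s-1)=\binom{n-s}{k-s}$. If $f_1=0$, then $\wt(f)\ge D(n-1,k,s-1)=\binom{n-s}{k-s+1}\ge\binom{n-s}{k-s}$.

\medskip\noindent\textbf{Case 3: $n=2k+1$.}
Here the bound $\wt(f_0)\ge D(2k,k,s)$ is too weak, and the element at which we split has to be chosen. Disjointness defines a connected graph on $\binom{[2k+1]}k$, because two sets differing by one exchange are both disjoint from a third one. So, if $f(X)=(-1)^sf(Y)$ for all disjoint $X,Y$, then $f$ is nowhere zero and we are done. Otherwise take a disjoint pair for which this fails, and relabel the elements so that $X\cup Y=[2k]$. The function
\[
h(Z)=f_0(Z)-(-1)^sf_0([2k]\setminus Z),\qquad Z\in\binom{[2k]}k,
\]
is then nonzero. Its terms of degree $s$ cancel, so $h\in P_{s-1}(2k,k)$. Therefore
\[
\wt(f_0)\ge\tfrac12\wt(h)\ge\tfrac12D(2k,k,s-1)=\binom{2k-s}{k-s}.
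\]
If $f_1\ne0$, then $\wt(f)\ge\binom{2k-s}{k-s}+\binom{2k-s}{k-1-s}=\binom{n-s}{k-s}$. If $f_1=0$, then Lemma \ref{lem:div} gives
\[
\wt(f)\ge D(2k,k,s-1)=2\binom{2k-s}k\ge\frac{2k+1-s}{k+1}\binom{2k-s}k=\binom{n-s}{k-s}.
\]
This completes the induction.

For the last statement we work over the reals. By Lemma \ref{lem:div}, a family $S\subset\binom{[n]}k$ has $\rk_s(S)<\binom ns$ if and only if some nonzero $f\in P_s(n,k)$ vanishes on $S$.
\end{proof}

\section{Final remarks}\label{sec:final}

What remains of the problem of Frankl and Tokushige is the evaluation of $\mu_{k,s}(m)$ for $s\ge2$ and $m<\binom{n_0}k$. No formula for large cardinalities can avoid these values, because by \eqref{eq:iter} each of them reappears in $\mu_{k+1,s+1}$ at arbitrarily large arguments. The examples of Section \ref{sec:ex} show that products of complete families beat the colex order in this range.

Our constant $c(s)$ grows very quickly with $s$, and we have not tried to optimize it. Theorem \ref{thm:res} and Example \ref{ex:333} suggest that the true threshold is much smaller.

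\begin{conjecture}
Theorem \ref{thm:main} holds with $n_0=2k+1$ for all $k>s\ge1$.
\end{conjecture}

We have dealt only with the value of the minimum. The extremal family is known to be unique for $m=\binom nk$ with $n$ large \cite{Kee}, and in the range treated in \cite{GPS}. Serra and Vena \cite{SV} describe all families with minimum shadow through the cases of equality in their inequality. It would be interesting to know whether the cases of equality in Lemma \ref{lem:key} lead to a similar description of the families of minimum rank.

\end{document}
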